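\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hone}{\mathcal{H}^1}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kfin}{\mathcal{K}_{\mathrm{fin}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Golab}{Go\l\k{a}b}
\DeclareMathOperator{\dist}{dist}
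\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jmp}{Jmp}
\DeclareMathOperator{\Trc}{Trc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Argmin}{Argmin}

\title[A short proof for visco-energetic crack growth]
{A short existence proof for visco-energetic\\ crack growth in brittle materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dal Maso, Rossi, Savar\'e, and Toader proved that a time incremental scheme for
antiplane brittle fracture, corrected by an Almgren--Taylor--Wang term and by a
nucleation cost, converges to a visco-energetic solution. We give a short
direct proof of their theorem, which makes no use of the abstract existence
theory for such solutions. It rests on two observations: the cost of a jump can
be computed on finite increasing chains of cracks, and every chain can be
shortened to a bounded number of steps at a small price.
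\end{abstract}

\maketitle

\section{Introduction}

In the theory of brittle fracture that \textsc{Francfort} and \textsc{Marigo}
\cite{FM} built on the ideas of \textsc{Griffith} \cite{Gr}, a crack advances
when the elastic energy it releases pays for its new length. For antiplane
shear the body is a planar domain $\Omega$ and a crack is a compact set
$K\subset\overline\Omega$. The elastic energy $\cE(t,K)$ is the least Dirichlet
integral on $\Omega\setminus K$ under a boundary condition that depends on
time. \textsc{Dal Maso} and \textsc{Toader} \cite{DT} constructed quasistatic
evolutions for this model, among cracks with a bounded number of connected
components, by minimizing $\cE(t,K)+\hone(K)$ at the nodes of a time grid and
letting the time step tend to zero.

Global minimization allows jumps to very distant states. To discourage them,
\textsc{Minotti} and \textsc{Savar\'e} \cite{MS} added to the incremental
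problem a fixed penalization of long steps, and characterized the limit curves,
which they called \emph{visco-energetic} (VE) solutions. Their theory has been
applied to damage, delamination, and plasticity in \cite{Ro}, and to fracture
by \textsc{Dal Maso}, \textsc{Rossi}, \textsc{Savar\'e}, and \textsc{Toader}
\cite{DRST}. The scheme of \cite{DRST} is
\begin{equation}\label{scheme}
K^i\in\Argmin_{K\supset K^{i-1}}
\big\{\cE(t^i,K)+\hone(K\setminus K^{i-1})+\Delta(K^{i-1},K)
+\nu\,\alpha(K^{i-1},K)\big\},
\end{equation}
where $K$ has finite length and finitely many components. Here $\nu>0$ is a
constant, $\alpha(H,K)$ counts the components of $K$ that do not meet $H$, and
$\Delta(H,K)=\int_K\dist(x,H)\dd\hone$ is modelled on the dissipation of
\textsc{Almgren}, \textsc{Taylor}, and \textsc{Wang} \cite{ATW}. The main
result of that paper, \cite[Thm.\ 4.7]{DRST}, says that the discrete solutions
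converge along a subsequence to a VE solution, and bounds the number of
components of every VE solution. Such a solution is stable outside its jump set
and satisfies an energy balance in which jumps are charged a cost $\sfc$. This
cost is an infimum over transition curves defined on arbitrary compact subsets
of $\R$.

The proof in \cite{DRST}, the only one we know, checks the hypotheses of the
abstract theorem \cite[Thm.\ 3.9]{MS}. To this end it extends \Golab's theorem
to differences of sets and builds recovery sequences on the approximation
lemmas of \cite[Sec.\ 3]{DT}. The abstract theorem, in turn, depends on
compactness and semicontinuity results for transition curves with varying
domains.

\subsection*{A proof by finite chains}
We prove the same theorem, \textbf{Theorem \ref{thm:main}} below, without any
of these tools. Let $\sR(t,H)\ge0$ be the amount by which $H$ fails to be
stable at time $t$, and give a single step $H\subset K$ the cost
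\[
\sfa(t,H,K)=\sR(t,H)+\Delta(H,K)+\nu\,\alpha(H,K).
\]
This number bounds the decrease of $\cE+\hone$ in the step, with equality for
the steps of \eqref{scheme}. The argument has three ingredients.
\begin{enumerate}
\item The cost $\sfc(t,H,K)$ is the infimum of the sums of step costs along
\emph{finite} chains from $H$ to $K$ (Proposition \ref{prop:chains}). Thus a
piece of a discrete solution is already of the form needed to estimate $\sfc$.
\item A chain can be shortened, at an extra cost $O(\eps)$, to a number of
steps that depends only on $\eps$. Hence the semicontinuity of the chain cost
reduces to that of one step (Proposition \ref{prop:lsc}), and no limit
transition has to be constructed.
\item To prove that $\sR$ is lower semicontinuous, it is enough to transfer the
detached components and finitely many arcs of a competitor to the approximating
cracks (Lemma \ref{lem:R}).
\end{enumerate}

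The facts that we quote are listed in Section \ref{s:2}. They are classical,
except for the continuity of the static elastic problem with respect to the
crack, \cite[Thm.\ 5.1]{DT}, which is also an input of the original proof. No
result of \cite{DRST} or \cite{MS} is used in proving Theorem \ref{thm:main}.
The method does not yield the existence of optimal transitions, which is a
separate statement in those papers.

Several ideas are borrowed. The function $\sR$, the discrete energy identity,
and the plan of combining an upper energy estimate with a lower one derived
from stability come from \cite{MS}; our monotonicity argument for the lower
estimate is a variant of theirs. Attaching parts of a competitor by short paths
is a device of \cite{DT}, used again in \cite{DRST}, and the elementary Lemma
\ref{lem:geom} is a special case of results in \cite[Sec.\ 3]{DRST}. The
closest precedent we know for (1) is the work of \textsc{Scilla} and
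\textsc{Solombrino} \cite{SS} on singularly perturbed gradient flows in finite
dimensions, where a jump cost is built from discrete sequences and a residual
function. Finite cascades of incremental steps also define the jump cost in
\cite{OS}. The shortening in (2) adapts the familiar erasure of loops from a
path.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{s:2} collects the quoted results. Section \ref{s:3} introduces the
functionals of the model and proves their semicontinuity. In Section \ref{s:4}
we define VE solutions and state the theorem, together with the two
propositions on chains; all three are proved in Section \ref{s:5}. Section
\ref{s:6} comments on planar elasticity.

\section{Notation and preliminaries}\label{s:2}

We fix $T>0$ and a bounded connected open set $\Omega\subset\R^2$ with
Lipschitz boundary. The Neumann boundary $\partial_N\Omega$ is a relatively
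open subset of $\partial\Omega$ with finitely many components, possibly empty,
and the Dirichlet boundary is
$\partial_D\Omega:=\partial\Omega\setminus\overline{\partial_N\Omega}\ne\emptyset$.
``Component'' always means connected component.

Let $\cK$ be the family of compact subsets of $\overline\Omega$. We write
$\Kfin$ for those with finite length $\hone$ and finitely many components, and
$\cK_m^L$ for those with length at most $L$ and at most $m$ components. With
the convention $\dist(x,\emptyset):=\diam\Omega$, the Hausdorff distance is
\[
\hd(H,K)=\max_{x\in\overline\Omega}|\dist(x,H)-\dist(x,K)| .
\]
Convergence of sets always refers to $\hd$. It preserves inclusions and
connectedness, and $\emptyset$ is an isolated point. We use the following
classical facts; see \cite[Ch.\ 3]{Fa}, \cite{AO}, and, for this form of (ii),
\cite[Cor.\ 3.3]{DT}.

\begin{theorem}\label{thm:classical}
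\leavevmode
\begin{itemize}
\item[(i)] {\rm(Blaschke)} The space $(\cK,\hd)$ is compact.
\item[(ii)] {\rm(\Golab)} Each $\cK_m^L$ is closed. If $K_n\to K$ in
$\cK_m^L$, then $\hone(K\cap U)\le\liminf_n\hone(K_n\cap U)$ for every open
$U\subset\R^2$.
\item[(iii)] A compact connected set of finite length is arcwise connected.
\end{itemize}
\end{theorem}

A curve $K\colon[0,T]\to\cK$ is \emph{increasing} if $K(s)\subset K(t)$ for
$s\le t$. It then has the one-sided limits
\[
K(t-)=\overline{\textstyle\bigcup_{s<t}K(s)},\qquad
K(t+)=\textstyle\bigcap_{s>t}K(s),
\]
and we set $K(0-):=K(0)$, $K(T+):=K(T)$. The jump set
$\mathrm J_K:=\{t:K(t-)\ne K(t+)\}$ is at most countable, and Helly's theorem
holds: every sequence of increasing curves has a subsequence that converges at
every $t$ to an increasing curve \cite[Sec.\ 6]{DT}. Both facts follow from
their scalar versions, applied to the monotone functions
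$t\mapsto\dist(x,K(t))$ for $x$ in a countable dense subset of
$\overline\Omega$.

\medskip
\noindent\textbf{The elastic problem.}
For $K\in\Kfin$ and $g\in H^1(\Omega)$, let $\cV(g,K)$ be the set of
$v\in L^2_{\rm loc}(\Omega\setminus K)$ such that
$\nabla v\in L^2(\Omega\setminus K;\R^2)$ and $v=g$ on
$\partial_D\Omega\setminus K$ in the sense of traces. Since $K$ has zero area,
we view $\nabla v$ as an element of $L^2(\Omega;\R^2)$, whose norm and scalar
product are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The minimum
of $\|\nabla v\|$ on $\cV(g,K)$ is attained \cite[Sec.\ 4]{DT}. By the Euler
equation, every minimizer has gradient $\Pi_K\nabla g$, where $\Pi_K$ is the
orthogonal projection onto $\{\nabla v:v\in\cV(0,K)\}^\perp$.

\begin{theorem}[{\cite[Thm.\ 5.1]{DT}}]\label{thm:DT}
If $K_n\to K$ in $\cK_m^L$ and $g_n\to g$ strongly in $H^1(\Omega)$, then
$\Pi_{K_n}\nabla g_n\to\Pi_K\nabla g$ strongly in $L^2(\Omega;\R^2)$.
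\end{theorem}

\section{Setup of the visco-energetic model}\label{s:3}

\subsection*{The energy functional}
From now on $g\in C^1([0,T];H^1(\Omega))$ is fixed. The elastic energy and the
total energy of $K\in\Kfin$ are
\[
\cE(t,K):=\min_{v\in\cV(g(t),K)}\tfrac12\|\nabla v\|^2
=\tfrac12\|\Pi_K\nabla g(t)\|^2,
\qquad \cF(t,K):=\cE(t,K)+\hone(K).
\]
Thus $\partial_t\cE(t,K)=\langle\Pi_K\nabla g(t),\nabla\dot g(t)\rangle$.
Theorem \ref{thm:DT} and the inequality
$\|\Pi_K\nabla g(t)\|=\sqrt{2\cE(t,K)}\le\cE(t,K)+1$ give the next lemma.

\begin{lemma}\label{lem:E}
The functions $\cE\ge0$ and $\partial_t\cE$ are bounded on $[0,T]\times\Kfin$
and continuous on each $[0,T]\times\cK_m^L$. Moreover,
\begin{equation}\label{power}
|\partial_t\cE|\le C_P(\cE+1),\qquad\text{where }
C_P:=\max_{t\in[0,T]}\|\nabla\dot g(t)\|.
\end{equation}
\end{lemma}

\subsection*{The dissipation and its viscous correction}
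Fix $\lambda,\mu>0$ and put $\nu:=\lambda+\mu$. For $H\subset K$ in $\Kfin$,
let $\alpha(H,K)$ be the number of components of $K$ that miss $H$, and let
\[
\Delta(H,K):=\int_{K\setminus H}\dist(x,H)\dd\hone=\int_K\dist(x,H)\dd\hone .
\]
The dissipation is $\sfd(H,K):=\hone(K\setminus H)+\lambda\alpha(H,K)$, its
viscous correction is $\Delta+\mu\alpha$, and their sum is
\[
\sfD(H,K):=\hone(K\setminus H)+\Delta(H,K)+\nu\,\alpha(H,K).
\]
In \cite{DRST} these functions are set to $+\infty$ when $H\not\subset K$; we
consider nested pairs only. Clearly
\begin{equation}\label{small}
\Delta(H,K)\le\hd(H,K)\,\hone(K\setminus H).
\end{equation}

\begin{lemma}\label{lem:geom}
\leavevmode
\begin{itemize}
\item[(i)] If $H\subset K\subset K'$, then
$\alpha(H,K')\le\alpha(H,K)+\alpha(K,K')$. In particular, taking $H=\emptyset$,
the number of components of $K'$ exceeds that of $K$ by at most $\alpha(K,K')$.
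\item[(ii)] The functions $\alpha$ and $\Delta$ are lower semicontinuous on
nested pairs in $\cK_m^L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A component of $K'$ that misses $H$ either misses $K$, or contains a
component of $K$, which then misses $H$.

(ii) Let $(H_n,K_n)\to(H,K)$. We pass to a subsequence along which
$\alpha(H_n,K_n)$ equals its lower limit and $K_n$ has a fixed number of
components $C_n^j$, each converging to a connected set $C^j$. The sets $C^j$
cover $K$. So each component of $K$ that misses $H$ contains some $C^j$, and
then $C_n^j\cap H_n=\emptyset$ for large $n$. Different components give
different indices $j$, whence $\alpha(H,K)\le\alpha(H_n,K_n)$ for large $n$.

As for $\Delta$, let $U_r:=\{x\in\R^2:\dist(x,H)>r\}$. Then
\[
\Delta(H_n,K_n)+L\,\hd(H_n,H)\ge\int_{K_n}\dist(x,H)\dd\hone
=\int_0^\infty\hone(K_n\cap U_r)\dd r .
\]
By \Golab's theorem and Fatou's lemma, the lower limit of the last integral is
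at least $\Delta(H,K)$.
\end{proof}

\subsection*{The residual stability function}
For $t\in[0,T]$ and $H\in\Kfin$ we set
\[
\sR(t,H):=\sup\big\{\cE(t,H)-\cE(t,K)-\sfD(H,K):K\in\Kfin,\ K\supset H\big\}.
\]
We have $0\le\sR\le\cE$, and $H$ is called \emph{stable} at time $t$ if
$\sR(t,H)=0$. The \emph{step cost} of $H\subset K$ is
\[
\sfa(t,H,K):=\sR(t,H)+\Delta(H,K)+\nu\,\alpha(H,K).
\]
By the definition of $\sR$,
\begin{equation}\label{step}
\cF(t,H)-\cF(t,K)\le\sfa(t,H,K),
\end{equation}
\emph{with equality if $K$ minimizes $\cE(t,\cdot)+\sfD(H,\cdot)$.}

\begin{lemma}\label{lem:R}
The function $\sR$ is lower semicontinuous on each $[0,T]\times\cK_m^L$. Hence
so is $\sfa$, on nested pairs.
\end{lemma}

\begin{proof}
Let $(t_n,H_n)\to(t,H)$ in $[0,T]\times\cK_m^L$, and fix $K\in\Kfin$ with
$K\supset H$. Put $p:=\alpha(H,K)$ and let $B$ be the union of the $p$
components of $K$ that miss $H$. Choose a countable (possibly finite or empty)
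dense subset $\{x_j\}$ of $K\setminus(H\cup B)$. By Theorem
\ref{thm:classical}(iii), there is an arc in $K$ from $x_j$ to $H$. We stop it
at its first point $y_j$ in $H$ and call it $\gamma_j$. The sets
\[
A_k:=B\cup\bigcup_{j\le k}\gamma_j
\]
meet $H$ in finitely many points. The sets $H\cup A_k\subset K$ have at most
$m+p$ components and converge to $K$ as $k\to\infty$.

Fix $k$. Since $H_n\to H$ and $\partial\Omega$ is Lipschitz, for $j\le k$ and
large $n$ we can join $y_j$ to $H_n$ by a path
$\sigma_{j,n}\subset\overline\Omega$ whose length tends to $0$ as
$n\to\infty$. Define
\[
K_n:=H_n\cup A_k\cup\bigcup_{j\le k}\sigma_{j,n}.
\]
Each set $\gamma_j\cup\sigma_{j,n}$ is connected and meets $H_n$, so
$\alpha(H_n,K_n)\le p$ and $K_n$ has at most $m+p$ components. Furthermore,
the sets $K_n$ have bounded length and converge to $H\cup A_k$. Since
$\dist(\cdot,H_n)\to\dist(\cdot,H)$ uniformly and $\hone(A_k\cap H)=0$,
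\[
\limsup_{n\to\infty}\sfD(H_n,K_n)
\le\int_{A_k}\big(1+\dist(x,H)\big)\dd\hone+\nu p\le\sfD(H,K).
\]
Using $K_n$ as a competitor for $\sR(t_n,H_n)$, we get from Lemma \ref{lem:E}
\[
\liminf_{n\to\infty}\sR(t_n,H_n)\ge\cE(t,H)-\cE(t,H\cup A_k)-\sfD(H,K).
\]
Now let $k\to\infty$, again by Lemma \ref{lem:E}, and take the supremum over
$K$. The assertion on $\sfa$ follows from Lemma \ref{lem:geom}(ii).
\end{proof}

\section{VE solutions: definition and main results}\label{s:4}

\subsection{The notion of solution}
We recall the definitions of \cite[Sec.\ 4.1]{DRST}. A \emph{transition} from
$H$ to $K$ is an increasing, $\hd$-continuous map $\vartheta\colon E\to\Kfin$,
defined on a nonempty compact set $E\subset\R$, such that
$\vartheta(\min E)=H$, $\vartheta(\max E)=K$, and
$\sfd(\vartheta(s),\vartheta(s'))\to0$ uniformly as $s'-s\downarrow0$. The
\emph{gaps} of $E$ are the bounded components $(a,b)$ of $\R\setminus E$. The
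cost of $\vartheta$ at time $t$ is
\[
\Trc(t,\vartheta,E):=\sum_{\text{gaps }(a,b)}\Delta(\vartheta(a),\vartheta(b))
+\nu\Var_\alpha(\vartheta,E)
+\sum_{s\in E,\ s<\max E}\sR(t,\vartheta(s)),
\]
where $\Var_\alpha(\vartheta,E)$ is the supremum of
$\sum_{j<N}\alpha(\vartheta(s_j),\vartheta(s_{j+1}))$ over all
$s_0\le\dots\le s_N$ in $E$. The \emph{jump cost} $\sfc(t,H,K)$ is the infimum
of $\Trc(t,\vartheta,E)$ over all transitions from $H$ to $K$, with
$\inf\emptyset=+\infty$. For an increasing curve $K\colon[0,T]\to\Kfin$ we set
\[
\Jmp_\sfc(K;[0,t]):=\sum_{0\le r<t}\sfc(r,K(r),K(r+))
+\sum_{0<r\le t}\sfc(r,K(r-),K(r)).
\]
Only jump times contribute, since $\sfc(r,H,H)=0$.

\begin{definition}\label{def:VE}
An increasing curve $K\colon[0,T]\to\Kfin$ is a \emph{VE solution} if $K(t)$ is
stable at time $t$ for every $t\in[0,T]\setminus\mathrm J_K$, and if for every
$t\in[0,T]$
\begin{equation}\label{balance}
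\begin{split}
\cE(t,K(t))+\hone(K(t)\setminus K(0))&+\Jmp_\sfc(K;[0,t])\\
&=\cE(0,K(0))+\int_0^t\partial_t\cE(r,K(r))\dd r .
\end{split}
\end{equation}
\end{definition}

\subsection{Existence of VE solutions}
Let $0=t^0<\dots<t^N=T$ be a partition and let $K_0\in\Kfin$. A \emph{discrete
solution} is a family $(K^i)_{i=0}^N$ in $\Kfin$ with $K^0=K_0$ that satisfies
\eqref{scheme}; that is, $K^i$ minimizes $\cE(t^i,\cdot)+\sfD(K^{i-1},\cdot)$.
Its \emph{interpolant} equals $K_0$ at $t=0$ and $K^i$ on $(t^{i-1},t^i]$.

\begin{theorem}[{\cite[Thm.\ 4.7]{DRST}}]\label{thm:main}
Let $g\in C^1([0,T];H^1(\Omega))$, and let $K_0\in\Kfin$ have at most $m_0$
components.
\begin{itemize}
\item[(a)] Discrete solutions exist for every partition. Let $K_n$ be the
interpolants of any discrete solutions, for partitions whose mesh tends to $0$.
Then there are a subsequence and a VE solution $K$ with $K(0)=K_0$ such that
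$K_n(t)\to K(t)$ for every $t\in[0,T]$.
\item[(b)] For every VE solution $K$ with $K(0)=K_0$ and every $t\in[0,T]$, the
number of components of $K(t)$ is at most
\[
m_0+\frac1{\lambda+\mu}\,e^{C_PT}\big(\cE(0,K_0)+1\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The constant $C_P$ of \cite{DRST} is the one in \eqref{power} multiplied by
$\max\{1,|\Omega|/2\}$, so (b) implies the bound stated there. In \cite{DRST}
the times $0$ and $T$ always count as jump times. This can only weaken the
stability requirement in (a), and stability plays no role in the proof of (b).
\end{remark}

\subsection{The jump cost in terms of chains}
Let $I\subset[0,T]$ be a compact interval, possibly a single point. A
\emph{chain} from $H$ to $K$ with times in $I$ consists of sets
$H=H_0\subset\dots\subset H_N=K$ in $\Kfin$, with $N\ge0$, and of a time
$t_j\in I$ for each $j<N$. Its cost is
\[
\sum_{j<N}\sfa(t_j,H_j,H_{j+1}).
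\]
Let $\sfc_I(H,K)$ be the infimum of these costs. By Lemma \ref{lem:geom}(i),
\begin{equation}\label{c-alpha}
\nu\,\alpha(H,K)\le\sfc_I(H,K).
\end{equation}

\begin{proposition}\label{prop:chains}
For $H\subset K$ in $\Kfin$ we have $\sfc(t,H,K)=\sfc_{\{t\}}(H,K)$. In
particular,
\begin{equation}\label{drop}
\cF(t,H)-\cF(t,K)\le\sfc(t,H,K).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:lsc}
Let $H_n\subset K_n$ belong to $\cK_m^L$, with $H_n\to H$ and $K_n\to K$, and
let the endpoints of the intervals $I_n$ converge to those of $I$. Then
\[
\sfc_I(H,K)\le\liminf_{n\to\infty}\sfc_{I_n}(H_n,K_n).
\]
\end{proposition}

\section{Proofs of the main results}\label{s:5}

\subsection{Proof of Proposition \ref{prop:chains}}
A chain with all times equal to $t$ is a transition on $E=\{0,\dots,N\}$, and
its two costs agree by Lemma \ref{lem:geom}(i). Hence
$\sfc(t,H,K)\le\sfc_{\{t\}}(H,K)$.

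Conversely, let $\vartheta\colon E\to\Kfin$ be a transition from $H$ to $K$,
and let $\eps>0$. Choose $\eta>0$ so that
$\hd(\vartheta(s),\vartheta(s'))\le\eps$ whenever $|s-s'|\le\eta$. List as
$s_0<\dots<s_N$ the minima and the maxima of all the nonempty sets
$E\cap[k\eta,(k+1)\eta]$, $k\in\mathbb Z$. Then $s_0=\min E$, $s_N=\max E$, and
each interval $(s_j,s_{j+1})$ is a gap of $E$ or has length at most $\eta$.

Consider the chain $H_j:=\vartheta(s_j)$ at time $t$. Its $\sR$-terms, its
$\alpha$-terms, and the $\Delta$-terms of the gaps are bounded by the
corresponding three parts of $\Trc(t,\vartheta,E)$. By \eqref{small}, each
remaining $\Delta$-term is at most $\eps\,\hone(H_{j+1}\setminus H_j)$.
Therefore
\[
\sfc_{\{t\}}(H,K)\le\Trc(t,\vartheta,E)+\eps\,\hone(K),
\]
which proves the equality. Summing \eqref{step} along a chain gives
\eqref{drop}. \qed

\subsection{Proof of Proposition \ref{prop:lsc}}
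We may assume that $\sfc_{I_n}(H_n,K_n)$ tends to a finite limit $\ell$. For
each $n$ choose a chain from $H_n$ to $K_n$ with times in $I_n$, in such a way
that the costs tend to $\ell$. By Lemma \ref{lem:geom}(i), all members of these
chains lie in one class $\cK_{m'}^L$. Fix $\eps>0$. Since $\cK$ is compact,
there is $N_\eps$ such that any family in $\cK$ with mutual distances greater
than $\eps$ has at most $N_\eps$ elements.

We shorten each chain as follows. As long as there are two nonconsecutive
members at distance at most $\eps$, we choose such a pair and delete all the
members between them, together with their times. In the final chain, the
members in even position have mutual distances greater than $\eps$, so there
are at most $2N_\eps$ members in all.

Deletions do not increase the sum of the $\sR$-terms or, by Lemma
\ref{lem:geom}(i), the sum of the $\alpha$-terms. Each step of the final chain
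is an original step or joins two sets at distance at most $\eps$. By
\eqref{small}, the $\Delta$-terms of the steps of the second kind add up to at
most $\eps L$. So the cost has grown by at most $\eps L$.

Along a subsequence, the shortened chains have the same number of members, and
their members and times converge. The limit is a chain from $H$ to $K$ with
times in $I$. By Lemma \ref{lem:R} its cost is at most $\ell+\eps L$, and
$\eps$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{thm:main}(a)}
For $H\in\Kfin$, a minimizing sequence for $\cE(t,\cdot)+\sfD(H,\cdot)$ stays
in some $\cK_m^L$, by Lemma \ref{lem:geom}(i). This class is compact and the
functional is lower semicontinuous on it, by Theorem \ref{thm:classical} and
Lemmas \ref{lem:E} and \ref{lem:geom}(ii). So discrete solutions exist.

\medskip
\noindent\textbf{Step 1: compactness.}
Let $t_n^i$ and $K_n^i$ be the nodes and the cracks of the $n$-th discrete
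solution. Set $V_n(0):=0$ and, for $t\in(t_n^{i-1},t_n^i]$,
\[
V_n(t):=\sum_{j=1}^i\sfa(t_n^j,K_n^{j-1},K_n^j),\qquad
\underline K_n(t):=K_n^{i-1}.
\]
The equality case of \eqref{step} reads
\[
\cF(t_n^i,K_n^i)+\sfa(t_n^i,K_n^{i-1},K_n^i)
=\cF(t_n^{i-1},K_n^{i-1})
+\int_{t_n^{i-1}}^{t_n^i}\partial_t\cE(r,K_n^{i-1})\dd r ,
\]
and summing over $i$ we obtain
\begin{equation}\label{discrete}
\cF(T,K_n(T))+V_n(T)
=\cF(0,K_0)+\int_0^T\partial_t\cE(r,\underline K_n(r))\dd r .
\end{equation}
The right-hand side is bounded, hence so are $\hone(K_n(T))$ and $V_n(T)$.
Since $\nu\,\alpha(K_0,K_n(t))\le V_n(T)$, all the sets $K_n(t)$ lie in one
class $\cK_m^L$. By Helly's theorem, along a subsequence
\[
K_n(t)\to K(t),\qquad V_n(t)\to V(t)\qquad\text{for every }t\in[0,T],
\]
with $K$ increasing, $K(0)=K_0$, $V$ nondecreasing, and $V(0)=0$. The sets
$K(t)$ and $K(t\pm)$ belong to $\cK_m^L$ as well.

For $s<r$ and large $n$ we have $K_n(s)\subset\underline K_n(r)\subset K_n(r)$.
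Hence $\underline K_n(r)\to K(r)$ for every $r\in(0,T]\setminus\mathrm J_K$.
Put $P(r):=\partial_t\cE(r,K(r))$. By Lemma \ref{lem:E}, dominated convergence,
and \Golab's theorem, \eqref{discrete} gives
\begin{equation}\label{upper}
\cF(T,K(T))+V(T)\le\cF(0,K_0)+\int_0^TP(r)\dd r .
\end{equation}

\medskip
\noindent\textbf{Step 2: stability and the cost of the jumps.}
Let $0\le s<s'\le T$. For large $n$, the discrete cracks from $K_n(s)$ to
$K_n(s')$ form a chain with at least one step and with cost $V_n(s')-V_n(s)$.
Its times increase, the first one tends to $s$, and the last one tends to $s'$.
We apply Proposition \ref{prop:lsc} to this chain and Lemma \ref{lem:R} to its
first $\sR$-term, and find
\begin{equation}\label{key}
\sfc_{[s,s']}(K(s),K(s'))\le V(s')-V(s),\qquad
\sR(s,K(s))\le V(s')-V(s).
\end{equation}
We draw three consequences.

First, in the second inequality let $s$ and $s'$ tend to $t$ from the same
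side. Lemma \ref{lem:R} yields
\begin{equation}\label{stable}
\sR(t,K(t+))=0\quad\text{for }t<T,\qquad \sR(t,K(t-))=0\quad\text{for }t>0 .
\end{equation}
In particular, $K(t)$ is stable at every $t\notin\mathrm J_K$.

Second, in the first inequality let $s\uparrow s'=t$, or $s'\downarrow s=t$.
Propositions \ref{prop:lsc} and \ref{prop:chains} give
\[
\sfc(t,K(t-),K(t))\le V(t)-V(t-),\qquad
\sfc(t,K(t),K(t+))\le V(t+)-V(t),
\]
for $t>0$ and for $t<T$, respectively. Writing $W(t):=\Jmp_\sfc(K;[0,t])$, we
conclude that
\begin{equation}\label{jumps}
W(T)\le V(T).
\end{equation}

Third, \eqref{c-alpha}, \eqref{key}, and Lemma \ref{lem:geom}(ii) show that
$\nu\,\alpha(K(t+),K(s))\le V(s)-V(t+)$ for $s>t$. As $\alpha$ takes integer
values,
\begin{equation}\label{nonew}
\alpha(K(t+),K(s))=0\qquad\text{for all $s>t$ close enough to $t$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: the energy balance.}
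The balance \eqref{balance} says that the function
\[
\Phi(t):=\cF(t,K(t))+W(t)-\int_0^tP(r)\dd r
\]
is constant. By \eqref{upper} and \eqref{jumps} we have $\Phi(T)\le\Phi(0)$, so
it suffices to show that $\Phi$ is nondecreasing. We prove this for
\[
\Phi_\eps(t):=\Phi(t)+\eps\big(t+\hone(K(t))\big),\qquad\eps>0,
\]
and the conclusion follows as $\eps\to0$.

\smallskip
\noindent\textbf{Claim 1.}
\emph{If $t>0$, then $\limsup_{s\uparrow t}\Phi_\eps(s)\le\Phi_\eps(t)$.}

\noindent
The continuity of $\cE$, the inclusion $K(s)\subset K(t-)$, and \eqref{drop}
give
\[
\limsup_{s\uparrow t}\cF(s,K(s))\le\cF(t,K(t-))
\le\cF(t,K(t))+\sfc(t,K(t-),K(t)).
\]
The claim follows because $\sfc(t,K(t-),K(t))\le W(t)-W(s)$ for $s<t$.

\smallskip
\noindent\textbf{Claim 2.}
\emph{If $t<T$, then $\Phi_\eps(t)\le\Phi_\eps(s)$ for all $s>t$ close enough
to $t$.}

\noindent
For such $s$ we have the three inequalities
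\begin{align*}
\cF(t,K(t))&\le\cF(t,K(t+))+W(s)-W(t),\\
\cF(t,K(t+))&\le\cF(t,K(s))+\eps\,\hone(K(s)\setminus K(t)),\\
\cF(t,K(s))&\le\cF(s,K(s))-\int_t^sP(r)\dd r+\eps(s-t).
\end{align*}
The first follows from \eqref{drop}. The second follows from \eqref{step}:
by \eqref{stable} and \eqref{nonew}, the step cost $\sfa(t,K(t+),K(s))$ reduces
to $\Delta(K(t+),K(s))$, and \eqref{small} applies with
$\hd(K(t+),K(s))\le\eps$. For the third, write
\[
\cF(t,K(s))=\cF(s,K(s))-\int_t^s\partial_t\cE(r,K(s))\dd r .
\]
As $s\downarrow t$, both $\partial_t\cE(r,K(s))$ and $P(r)$ tend to
$\partial_t\cE(t,K(t+))$ uniformly in $r\in(t,s]$, by Lemma \ref{lem:E}. The
sum of the three inequalities is Claim 2.

\smallskip
Given $a<b$ in $[0,T]$, let $t$ be the supremum of the points $s\in[a,b]$ with
$\Phi_\eps(s)\ge\Phi_\eps(a)$. Claim 1 shows that
$\Phi_\eps(t)\ge\Phi_\eps(a)$, and then Claim 2 forces $t=b$. So $\Phi_\eps$ is
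nondecreasing, and $K$ is a VE solution. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}
Let $K$ be any VE solution with $K(0)=K_0$, define $P$ and $W$ as above, and
put $y(t):=\cE(0,K_0)+1+\int_0^t|P(r)|\dd r$. By \eqref{balance},
\[
\cE(t,K(t))+1+W(t)\le y(t).
\]
Thus $y'\le C_Py$ almost everywhere by \eqref{power}, and
$W(t)\le e^{C_PT}(\cE(0,K_0)+1)$. In particular all the jump costs are finite,
so that $K(r\pm)\in\Kfin$ for every $r$. In view of Lemma \ref{lem:geom}(i), it
remains to prove that $\nu\,\alpha(K_0,K(t))\le W(t)$.

Let $C$ be a component of $K(t)$ that misses $K_0$. The set $K(t)\setminus C$
is compact, because $K(t)$ has finitely many components. Let
$r:=\inf\{s\in[0,t]:K(s)\cap C\ne\emptyset\}$. There are two cases.
\begin{itemize}
\item[-] If $K(r)$ meets $C$, then $r>0$ and $K(r-)\subset K(t)\setminus C$.
So $C$ contains a component of $K(r)$ that misses $K(r-)$.
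\item[-] If $K(r)$ misses $C$, then $r<t$, and $K(r+)$ meets $C$ by
compactness. So $C$ contains a component of $K(r+)$ that misses $K(r)$.
\end{itemize}
Different sets $C$ are disjoint, and therefore
\[
\alpha(K_0,K(t))\le\sum_{0<r\le t}\alpha(K(r-),K(r))
+\sum_{0\le r<t}\alpha(K(r),K(r+))\le\frac{W(t)}{\nu},
\]
by \eqref{c-alpha} and Proposition \ref{prop:chains}. \qed

\section{Extension to planar linearized elasticity}\label{s:6}

The elastic energy entered the proof only through Lemma \ref{lem:E}. Theorem
\ref{thm:main} therefore holds for every energy that has the properties listed
there, with the corresponding constant $C_P$. For planar linearized elasticity
the bounds are obtained in the same way, and the continuity follows from the
work of \textsc{Chambolle} \cite{Ch}, as noted in \cite[Prop.\ 7.1]{DRST}. So
the argument also covers the vectorial model of \cite[Sec.\ 7]{DRST}.

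\end{document}
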